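\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Scattering monodromy and axis crossings]{Scattering monodromy in Euler's
two-center problem by counting axis crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martynchuk, Dullin, Efstathiou and Waalkens computed the scattering monodromy of
the spatial problem of two fixed centers from the derivatives of regularized action
integrals. We give an elementary proof of their theorem that uses neither actions nor
residues. The monodromy is obtained by counting how often two planar loops cross the
axis of the centers. A single formula covers arbitrary strengths, both Kepler
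reference systems and all loops of regular non-trapping values with positive energy.
It also shows that the names of the two reference systems have to be interchanged in
the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Euler's two-center problem concerns a particle in $\mathbb R^3$ that is attracted or
repelled by two fixed Newtonian centers. It has been known since Euler
\cite{Euler1767} that the variables separate in elliptic coordinates; see
\cite{Whittaker1917} for a classical account. The problem is therefore
\textit{Liouville integrable}. At positive energies it is also a \textit{scattering
system}.

The basic global invariant of an integrable system with compact fibers is its
\textit{Hamiltonian monodromy} \cite{Duistermaat1980}. For the bound motion in the
Euler problem it was found in \cite{WDR2004}. Its counterpart for unbound motion,
\textit{scattering monodromy}, was introduced for two degrees of freedom in
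\cite{Bates2007, DullinWaalkens2008}; a survey is given in \cite{MBE2021}.
Martynchuk, Dullin, Efstathiou and Waalkens \cite{MDEW} extended this notion to more
degrees of freedom. Their main result \cite[Theorem~6.4]{MDEW} gives the scattering
monodromy matrices around the three critical lines of the spatial Euler problem.

The proof in \cite{MDEW} modifies the form $p\,dq$ by a cut-off, so that the radial
action becomes finite. The modified actions are then differentiated with respect to
the axial angular momentum $l$, and the one-sided limits of the resulting elliptic
integrals at $l=0$ are found from residues in four ranges of the separation constant.
For one of the three lines a second proof is indicated, which rests on the theory of
torus actions \cite{EM2017}; see also \cite{MBE2020}. We know of no other proof of
the full statement.

In the present paper we replace this analysis by a count. Let the centers lie on the
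$z$-axis. For $\pm l>0$ the argument of the linear function
$$
(x+iy)\mp i(p_x+ip_y)
$$
stays within $\pi/2$ of the azimuthal angle. Unlike that angle, it remains defined
when a planar loop passes through the axis. On such a loop the function equals
$x\mp ip_x$, and its winding number counts the zeros of $x$. These two observations
are Lemmas~\ref{lemma/degrees} and~\ref{lemma/crossing}, and the theorem follows by
adding up the counts.

The idea that monodromy is created where the azimuthal angle breaks down is well
known; see \cite{Cushman2015, WDR2004, DullinWaalkens2008}. The work closest to ours
is that of Efstathiou, Giacobbe, Marde\v{s}i\'c and Sugny \cite{EGMS2017}, who
express monodromy in two degrees of freedom as a sum of real residues of a rotation
form, such as $d\varphi$, at its poles. Our count can be seen as a version of this
sum in which the poles have been moved off the loops. The two linear functions are
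the usual circular modes of the planar oscillator, and counting zeros of $x$ by the
angle of $(x,p_x)$ goes back to Pr\"ufer \cite{Pruefer1926}. Axis crossings of planar
two-center orbits were studied, for a different purpose, in \cite{Dullin2016}.

We obtain exactly the three matrices of \cite{MDEW}, with one correction. They belong
to the reference Hamiltonian called $H_{r_1}$ there, and not to $H_{r_2}$ as printed.
For $H_{r_2}$ the first two matrices change places. Both cases are proved below; see
also Remark~\ref{remark/labels}.

Section~\ref{sec/preliminaries} recalls the objects needed to state the theorem.
The statement and the proof are given in Section~\ref{sec/scattering}. We end with a
short discussion in Section~\ref{sec/discussion}.

\section{Preliminaries} \label{sec/preliminaries}

Let $q=(x,y,z)$ be the position, $p$ the momentum and $L=q\times p$. We place the
centers at $o_1=(0,0,-1)$ and $o_2=(0,0,1)$ and write $r_j=\|q-o_j\|$. The strengths
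$\mu_1,\mu_2$ are arbitrary real numbers, and
$$
\sigma=\mu_1+\mu_2, \qquad \delta=\mu_1-\mu_2 .
$$
The integral map is $F=(H,L_z,G)$, where
$$
H=\frac{\|p\|^2}{2}-\frac{\mu_1}{r_1}-\frac{\mu_2}{r_2}, \qquad
G=\frac{\|L\|^2+p_z^2}{2}+z\Big(\frac{\mu_1}{r_1}-\frac{\mu_2}{r_2}\Big).
$$
Its values are denoted by $(h,l,g)$. Collisions are regularized in the usual way
\cite{Knauf2002}. The loops used below avoid them.

\subsection{Separation of variables}

Let $\xi=(r_1+r_2)/2$, $\eta=(r_1-r_2)/2$ and $\varphi=\arg(x+iy)$, so that
$z=\xi\eta$ and $\|q\|^2=\xi^2+\eta^2-1$. We use the rescaled momenta
\begin{equation} \label{eq/u}
u_\xi=(\xi^2-1)p_\xi=\xi\langle q,p\rangle-\eta p_z, \qquad
u_\eta=(1-\eta^2)p_\eta=\xi p_z-\eta\langle q,p\rangle .
\end{equation}
They equal $r_1r_2\dot\xi$ and $r_1r_2\dot\eta$, and they are smooth away from the
centers. With $Q_\kappa(t)=2(ht^2+\kappa t-g)$, the classical separated equations read
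\begin{equation} \label{eq/separated}
u_\xi^2=(\xi^2-1)Q_\sigma(\xi)-l^2, \qquad u_\eta^2=(\eta^2-1)Q_\delta(\eta)-l^2 .
\end{equation}

A state with $l=0$ can be rotated into the plane $y=p_y=0$. In this plane we put
$x=\sinh\lambda\cos\nu$ and $z=\cosh\lambda\sin\nu$. Then
$$
(\xi,u_\xi)=(\cosh\lambda,\ p_\lambda\sinh\lambda), \qquad
(\eta,u_\eta)=(\sin\nu,\ p_\nu\cos\nu),
$$
and the fiber is given by
\begin{equation} \label{eq/planar}
p_\lambda^2=Q_\sigma(\cosh\lambda), \qquad p_\nu^2=-Q_\delta(\sin\nu).
\end{equation}
Set $g_1=h-\delta$, $g_2=h+\delta$ and $g_3=h+\sigma$. Then
\begin{equation} \label{eq/axis}
Q_\delta(-1)=2(g_1-g), \quad Q_\delta(1)=2(g_2-g), \quad Q_\sigma(1)=2(g_3-g).
\end{equation}
The \textit{critical lines} are $\ell_j=\{l=0,\ g=g_j\}$, $j=1,2,3$. By
Eqs.~\eqref{eq/planar} and \eqref{eq/axis}, a non-empty fiber of positive energy over
a point of $\ell_j$ contains a state moving along the $z$-axis, and $dL_z=0$ at such
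a state.

\subsection{Reference systems}

The reference Hamiltonian $H_r$ is one of the Kepler Hamiltonians
$$
H_{r_1}=\frac{\|p\|^2}{2}-\frac{\mu_1-\mu_2}{r_1}, \qquad
H_{r_2}=\frac{\|p\|^2}{2}-\frac{\mu_2-\mu_1}{r_2}.
$$
These are two-center Hamiltonians with strengths $(\delta,0)$ and $(0,-\delta)$. The
formulas above therefore apply to the reference integral map $F_r$, with the same
$\delta$ and with $\sigma$ replaced by $\delta$ or $-\delta$, respectively. The role
of $g_3$ is taken by
\begin{equation} \label{eq/gr}
g_r=g_2 \ \text{ for } H_{r_1}, \qquad g_r=g_1 \ \text{ for } H_{r_2}.
\end{equation}

\subsection{The torus bundle} \label{subsection/bundle}

Let $\mathcal R$ be the open set of regular values of $F$ with $h>0$ whose fibers are
non-empty and consist of trajectories that escape in both time directions. We add to
each trajectory its two \textit{ends}, that is, the limits of $\hat q=q/\|q\|$, $p$
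and $L$ as $t\to\pm\infty$. These data are equivalent to the asymptotic direction and
the impact parameter. The functions $1/\|q\|$, $\hat q$, $p$ and $L$ define the
topology near the ends. At an end
$$
G=\tfrac12\|L\|^2+h\hat q_z^2+\delta\hat q_z ,
$$
which does not involve $\sigma$. Hence $F^{-1}(b)$ and $F_r^{-1}(b)$ have the same
ends for every $b\in\mathcal R$. We call them the \textit{original} and the
\textit{reference sheet} and glue them along the ends. The result is the fiber $E_b$
of a $3$-torus bundle $E\to\mathcal R$. The monodromy of this bundle is the
\textit{scattering monodromy} of \cite[Subsection~6.2]{MDEW}. (Collapsing each
reference trajectory to a point gives the equivalent description in which the ends of
$F^{-1}(b)$ are glued by the scattering map.)

Eq.~\eqref{eq/u} gives $\xi u_\eta=(L\times q)_z+(1-\eta^2)p_z$. It follows that
$\eta$, $u_\eta$ and $u_\xi/\xi^2$ extend continuously to the ends, with the same
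values from both sheets:
\begin{equation} \label{eq/ends}
\eta=\hat q_z, \qquad u_\eta=(L\times\hat q)_z, \qquad
u_\xi/\xi^2=\langle\hat q,p\rangle=\pm\sqrt{2h}.
\end{equation}
Conversely, since $L\perp\hat q$, an end with $|\eta|<1$ is determined by
$\eta,u_\eta,\varphi,h,l$ and the sign of $u_\xi$. The gluing is thus the identity in
these variables.

\subsection{The natural basis} \label{subsection/basis}

Let $b\in\mathcal R$. The values of $\eta$ on $E_b$ form an interval, because
$1-\eta^2$ and $-Q_\delta$ are concave, so that their product is log-concave where
both are positive. Since $b$ is regular, the endpoints of this interval, the
\textit{turning points}, are simple roots of the right-hand side in
Eq.~\eqref{eq/separated}. Thus $(\eta,u_\eta)$ traces an oval $C_\eta$. On each sheet
the values of $\xi$ form a half-line, on which the right-hand side has a single,
simple root. Otherwise there would be a bounded trajectory, and neither $F^{-1}(b)$
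nor a Kepler problem at positive energy has one. Thus $(\xi,u_\xi)$ traces an arc on
each sheet, and the two arcs close up at infinity to a circle $C_\xi$.

For $l\ne0$ the axis is inaccessible, and
$$
E_b=C_\xi\times C_\eta\times S^1_\varphi .
$$
The three factors define the \textit{natural basis} $(c_\xi,c_\eta,c_\varphi)$ of
$\textup{H}_1(E_b,\mathbb Z)$. It depends continuously on $b$ as long as $l\neq0$.

We orient $c_\varphi$ by increasing $\varphi$ and $c_\eta$ along the motion, that is,
by $p_\eta\,d\eta>0$. The cycle $c_\xi$ runs along the motion on the reference sheet
and against it on the original sheet. The rows of a monodromy matrix are the images
of the basis cycles. These conventions reproduce the signs in \cite{MDEW}.

\begin{remark}
Local triviality of $E\to\mathcal R$ is a premise of the definition of scattering
monodromy \cite[Definition~5.6]{MDEW}. It is an instance of Ehresmann's theorem. In
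the variables $1/\|q\|,\hat q,L,\langle\hat q,p\rangle$ the maps $F$ and $F_r$ are
smooth up to the boundary $1/\|q\|=0$, and with this boundary added they are proper
over $h>0$. Over $\mathcal R$ their common restriction to the boundary is a
submersion, since the turning points of $\eta$ are simple. Regularity propagates from
there along the trajectories.
\end{remark}

\section{Scattering in the Euler problem} \label{sec/scattering}

\subsection{Scattering monodromy}

For a loop $\gamma$ in $\mathcal R$ and $j\in\{1,2,3,r\}$, let $w_j$ be the winding
number of $(g-g_j)+il$ around $0$ along $\gamma$. In the gravitational case
$0<\mu_2<\mu_1$ the three critical lines are distinct. We then denote by $\gamma_j$ a
loop in an energy slice of $\mathcal R$ that goes once around $\ell_j$,
counterclockwise in the $(g,l)$-plane, and not around the other two lines. These are
the loops considered in \cite{MDEW}, where the energy is taken large enough for them
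to exist.

\begin{theorem} \label{theorem/main}
For arbitrary strengths, the scattering monodromy along a loop $\gamma$ in
$\mathcal R$, based at a point with $l>0$, is given in the natural basis by
\begin{equation} \label{eq/main}
M=\begin{pmatrix} 1&0&w_3-w_r\\ 0&1&w_1+w_2\\ 0&0&1\end{pmatrix}.
\end{equation}
In particular, for $0<\mu_2<\mu_1$ and $H_r=H_{r_1}$ the matrices along
$\gamma_1,\gamma_2,\gamma_3$ are
$$
M_1=\begin{pmatrix}1&0&0\\0&1&1\\0&0&1\end{pmatrix},\quad
M_2=\begin{pmatrix}1&0&-1\\0&1&1\\0&0&1\end{pmatrix},\quad
M_3=\begin{pmatrix}1&0&1\\0&1&0\\0&0&1\end{pmatrix}.
$$
For $H_r=H_{r_2}$ they are $M_2,M_1,M_3$.
\end{theorem}

Let $\epsilon=1$ on the reference sheet and $\epsilon=-1$ on the original sheet, and
let $\eta_0\in(-1,1)$ be a constant. Consider the functions
$$
f_\xi=\frac{\epsilon\,\xi+iu_\xi}{\xi^2}, \qquad f_\eta=\eta-\eta_0-iu_\eta, \qquad
f_\pm=\frac{(x+iy)\mp i(p_x+ip_y)}{\xi}.
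$$
They are continuous on $E$ outside the collision states. At the ends this follows
from Eq.~\eqref{eq/ends} and from $f_\pm\to\hat q_x+i\hat q_y$. We write $\deg_af$
for the winding number of a non-vanishing function $f$ along a loop $a$.

\begin{lemma} \label{lemma/degrees}
Let $b\in\mathcal R$, and let $\eta_0$ lie strictly between the turning points. Then
$f_\xi$ and $f_\eta$ are non-vanishing functions of degree one on $C_\xi$ and
$C_\eta$, respectively. If $\pm l>0$, then $f_\pm$ does not vanish on $E_b$, and every
loop $a$ in $E_b$ has the homology class
$$
(\deg_af_\xi)\,c_\xi+(\deg_af_\eta)\,c_\eta+(\deg_af_\pm)\,c_\varphi .
$$
\end{lemma}

\begin{proof}
Along $C_\xi$ the function $f_\xi$ goes from $-i\sqrt{2h}$ to $i\sqrt{2h}$ through
the right half-plane and returns through the left one. The function $f_\eta$ maps
$C_\eta$ onto a counterclockwise oval around $0$. Finally, with $\rho=|x+iy|$,
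$$
\operatorname{Re}\big(e^{-i\varphi}f_\pm\big)=\frac{\rho^2\pm l}{\rho\,\xi}>0
\qquad\text{for } \pm l>0,
$$
and at the ends this expression equals $\sqrt{1-\eta^2}>0$. So $f_\pm$ has the same
winding numbers as $e^{i\varphi}$. The three degrees are therefore the coordinates of
$a$ in $C_\xi\times C_\eta\times S^1_\varphi$.
\end{proof}

Below, $[A]$ equals $1$ if the inequality $A$ holds and $0$ otherwise.

\begin{lemma} \label{lemma/crossing}
Parallel transport from $l<0$ to $l>0$ through a point $b=(h,0,g)\in\mathcal R$ fixes
$c_\varphi$ and sends $c_s$ to $c_s+N_sc_\varphi$ for $s\in\{\xi,\eta\}$, where
$$
N_\xi=[g>g_3]-[g>g_r], \qquad N_\eta=[g>g_1]+[g>g_2].
$$
\end{lemma}

\begin{proof}
The cycle $c_\varphi$ is fixed, since it is an orbit of the rotations, which act on
all fibers.

Consider the solutions of Eq.~\eqref{eq/planar}. Those on the original sheet with a
fixed $(\lambda,p_\lambda)$, $0<\lambda<\infty$, form a double cover of $C_\eta$, with
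the deck transformation $(\nu,p_\nu)\mapsto(\pi-\nu,-p_\nu)$. Those on both sheets,
ends included, with a fixed $(\nu,p_\nu)$, $\cos\nu\neq0$, form a double cover of
$C_\xi$, with the deck transformation
$(\lambda,p_\lambda)\mapsto(-\lambda,-p_\lambda)$. These involutions are free because
$b$ is not on a critical line. Hence $C_s$, traversed twice, lifts to a loop $a_s$ in
$E_b$ with $y=p_y=0$. The loop $a_\eta$ runs along a confocal ellipse and $a_\xi$
along a confocal hyperbola, so both avoid the centers. Take $\eta_0$ strictly between
the turning points. By the first part of Lemma~\ref{lemma/degrees}, the degrees of
$(f_\xi,f_\eta)$ are $(2,0)$ along $a_\xi$ and $(0,2)$ along $a_\eta$.

On $a_s$ we have $f_\pm=(x\mp ip_x)/\xi$. The real part vanishes exactly where $a_s$
meets the $z$-axis. The conics meet this axis at a right angle, so at such a point
$p_x\,dx$ equals $p_\lambda\,d\lambda$ or $p_\nu\,d\nu$, which is not zero. Thus
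$f_+\neq0$ on $a_s$. It crosses the imaginary axis counterclockwise if $p_x\,dx>0$,
that is, if the loop runs along the motion, and clockwise otherwise. By
Eqs.~\eqref{eq/planar} and \eqref{eq/axis}, the crossings in one round of $C_s$ are
the following.
\begin{center}
\begin{tabular}{c|l|c|c}
curve & place & present if & sign\\ \hline
$C_\eta$ & $\eta=-1$ & $g>g_1$ & $+$\\
$C_\eta$ & $\eta=1$ & $g>g_2$ & $+$\\
$C_\xi$ & $\xi=1$, reference sheet & $g<g_r$ & $+$\\
$C_\xi$ & $\xi=1$, original sheet & $g<g_3$ & $-$
\end{tabular}
\end{center}
The signs add up to $N_s$. In two rounds $f_+$ thus crosses the imaginary axis $2N_s$
times, counted with signs. Since $f_-=\overline{f_+}$ on $a_s$, we get
$\deg_{a_s}f_\pm=\pm N_s$.

Now move $a_s$ continuously into the nearby fibers. The degrees do not change, and
$\eta_0$ stays between the turning points. By Lemma~\ref{lemma/degrees}, the class of
the moved loop is $2c_s-N_sc_\varphi$ for $l<0$ and $2c_s+N_sc_\varphi$ for $l>0$.
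Parallel transport therefore sends $2c_s$ to $2c_s+2N_sc_\varphi$, and we may divide
by $2$ in $\mathbb Z^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem/main}]
After a small perturbation, $\gamma$ meets the plane $l=0$ transversally in finitely
many points. Between these points the natural basis is transported into itself. By
Lemma~\ref{lemma/crossing}, each point adds $\pm N_sc_\varphi$ to $c_s$, with the
sign of $dl$ along $\gamma$. The sum of the terms $\pm[g>g_j]$ is the signed number
of times that $(g-g_j)+il$ crosses the positive real half-line, which is $w_j$. This
proves Eq.~\eqref{eq/main}. The particular cases follow from Eq.~\eqref{eq/gr}, which
gives $w_r=w_2$ for $H_{r_1}$ and $w_r=w_1$ for $H_{r_2}$.
\end{proof}

\begin{remark} \label{remark/labels}
In the arXiv version of \cite{MDEW} the triple $M_1,M_2,M_3$ is attributed to
$H_{r_2}$, and Table~1 there gives $M_2,M_1,M_3$ for $H_{r_1}$. The lines $\ell_j$
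are numbered there as they are here, so the two attributions have to be exchanged.
Orientations cannot account for the difference, which concerns the vanishing of an
entry. The slip can be located directly. The reference $\xi$-equation in \cite{MDEW}
contains $Q_{\mu_2-\mu_1}$, which vanishes at $\xi=1$ on $\ell_1$, whereas the limits
stated in the proof let the reference action jump at $\ell_2$. As a check, let
$\mu_2\to0$. Then $H$ becomes $H_{r_1}$ and the scattering map for this reference
becomes the identity. So it is for $H_{r_1}$ that $c_\xi$ must return to itself along
$\gamma_1$, as it does under $M_1$.
\end{remark}

\subsection{Hamiltonian monodromy}

The group $\textup{H}_1(F^{-1}(b),\mathbb Z)$ is the subgroup spanned by $c_\eta$ and
$c_\varphi$. The Hamiltonian monodromy over $\mathcal R$ is therefore the lower right
$2\times2$ block of Eq.~\eqref{eq/main}. It is a Dehn twist along $\gamma_1$ and
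$\gamma_2$ and is trivial along $\gamma_3$, in agreement with
\cite[Subsection~6.3]{MDEW}.

\subsection{General case}

Eq.~\eqref{eq/main} also applies when critical lines coincide. Let
$(m,n)=(w_3-w_r,\,w_1+w_2)$. For $\mu_1=\mu_2\neq0$, a loop around $\ell_1=\ell_2$
has $(m,n)=(-1,2)$. For the free flow all three lines coincide and $(m,n)=(0,2)$; the
value $n=2$ matches the doubly pinched torus found in \cite{DDN}. For the Kepler
problem $\mu_1\ne\mu_2=0$ with the reference $H_{r_2}$, a loop around $\ell_1$ has
$(m,n)=(-1,1)$ and a loop around $\ell_2=\ell_3$ has $(m,n)=(1,1)$.

\section{Discussion} \label{sec/discussion}

The centers divide their axis into two rays and a segment, and each critical line
marks the value of $g$ at which one of these parts becomes accessible to the planar
motion. Ellipses cross the rays, and this produces the Hamiltonian monodromy.
Hyperbolas cross the segment, once for each of the two systems that can reach it, and
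with opposite signs. This produces the entry $w_3-w_r$. The inequality in
Lemma~\ref{lemma/degrees} uses only the definition of $L_z$, so we expect the same
count to be useful for other separable systems with an axis of symmetry.

\begin{thebibliography}{99}

\bibitem{Bates2007}
L.~Bates and R.~Cushman, \emph{Scattering monodromy and the $A_1$ singularity},
Cent. Eur. J. Math. \textbf{5} (2007), 429--451.

\bibitem{Cushman2015}
R.H. Cushman and L.M. Bates, \emph{Global aspects of classical integrable systems},
2nd ed., Birkh\"auser, 2015.

\bibitem{DDN}
S.R. Dawson, H.R. Dullin, and D.M.H. Nguyen, \emph{Monodromy in prolate spheroidal
harmonics}, arXiv:2001.11270.

\bibitem{Duistermaat1980}
J.J. Duistermaat, \emph{On global action-angle coordinates}, Comm. Pure Appl. Math.
\textbf{33} (1980), 687--706.

\bibitem{Dullin2016}
H.R. Dullin and R.~Montgomery, \emph{Syzygies in the two center problem},
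Nonlinearity \textbf{29} (2016), 1212.

\bibitem{DullinWaalkens2008}
H.R. Dullin and H.~Waalkens, \emph{Nonuniqueness of the phase shift in central
scattering due to monodromy}, Phys. Rev. Lett. \textbf{101} (2008), 070405.

\bibitem{EGMS2017}
K.~Efstathiou, A.~Giacobbe, P.~Marde\v{s}i\'c, and D.~Sugny, \emph{Rotation forms and
local Hamiltonian monodromy}, J. Math. Phys. \textbf{58} (2017), 022902.

\bibitem{EM2017}
K.~Efstathiou and N.~Martynchuk, \emph{Monodromy of Hamiltonian systems with
complexity 1 torus actions}, J. Geom. Phys. \textbf{115} (2017), 104--115.

\bibitem{Euler1767}
L.~Euler, \emph{De motu corporis ad duo centra virium fixa attracti}, Novi Comm.
Acad. Sci. Petropolitanae \textbf{11} (1767), 152--184.

\bibitem{Knauf2002}
A.~Knauf, \emph{The $n$-centre problem of celestial mechanics for large energies},
J. Eur. Math. Soc. \textbf{4} (2002), 1--114.

\bibitem{MBE2020}
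N.~Martynchuk, H.W. Broer, and K.~Efstathiou, \emph{Hamiltonian monodromy and Morse
theory}, Comm. Math. Phys. \textbf{375} (2020), 1373--1392.

\bibitem{MBE2021}
N.~Martynchuk, H.W. Broer, and K.~Efstathiou, \emph{Recent advances in the monodromy
theory of integrable Hamiltonian systems}, Indag. Math. \textbf{32} (2021);
arXiv:2001.10998.

\bibitem{MDEW}
N.~Martynchuk, H.R. Dullin, K.~Efstathiou, and H.~Waalkens, \emph{Scattering
invariants in Euler's two-center problem}, Nonlinearity \textbf{32} (2019),
1296--1326. All our references are to the version arXiv:1801.09613 of January 2018.

\bibitem{Pruefer1926}
H.~Pr\"ufer, \emph{Neue Herleitung der Sturm-Liouvilleschen Reihenentwicklung
stetiger Funktionen}, Math. Ann. \textbf{95} (1926), 499--518.

\bibitem{WDR2004}
H.~Waalkens, H.R. Dullin, and P.H. Richter, \emph{The problem of two fixed centers:
bifurcations, actions, monodromy}, Physica D \textbf{196} (2004), 265--310.

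\bibitem{Whittaker1917}
E.T. Whittaker, \emph{A treatise on the analytical dynamics of particles and rigid
bodies}, Cambridge University Press, 1917.

\end{thebibliography}

\end{document}
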